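# On the First-Order Separability of Petri Net Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether two Petri net languages can be separated by a language that is definable in first-order logic or, equivalently, star-free. We show that this problem is decidable, and Ackermann-complete when reachability is the acceptance condition. The upper bound also applies to coverability languages, and it is primitive recursive if the number of places is fixed. Furthermore, we prove that separable languages have a separator of Ackermannian quantifier rank, and that no primitive recursive bound suffices even for coverability languages. The algorithm decomposes pairs of runs that read different but logically indistinguishable words. It uses first-order separability of regular languages as a black box.

## 1 Introduction

Petri nets are a standard model of concurrency. Since their languages are hard to compare, one often works with simple regular over-approximations. Atig, Meyer, Muskalla, and Saivasan [2] determined the cost of computing two of them, the upward and the downward closure. In verification, such an approximation serves as a *separator*: it should contain the behavior $L_1$ of a system and avoid a set $L_2$ of bad behaviors.

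In logical terms, closures are the simplest separators. The upward closure is the least superset definable by an existential first-order sentence, and the downward closure is the least superset definable by a universal one. Boolean combinations of such sentences define the piecewise testable languages. For these, separability of Petri net languages is decidable [7], and [2] closes by asking for its complexity and for the size of separators.

In this paper, we admit all of first-order logic. The separators are then the star-free languages, which are also the languages definable in linear temporal logic [10]. The problem differs from regular separability. For example, $\{a^nb^n\mid n\in\mathbb N\}$ and $\{a^nb^{n+1}\mid n\in\mathbb N\}$ are separated by the parity of the length, but by no first-order sentence.

Our main result is that first-order separability of Petri net reachability languages is decidable and Ackermann-complete. To our knowledge, decidability was not known even for coverability languages, one-counter nets, or Parikh automata, which are all special cases.

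Two languages are inseparable iff, for every $k$, they contain words that agree on all sentences of quantifier rank $k$. We decide this by decomposing pairs of runs in the style of the Petri net reachability algorithm. There are two obstacles.

First, the runs read different words, so there is no product net to analyze. For a given $k$, only boundedly many positions of the two words can be aligned. We show that every decomposition step can be carried out with boundedly many aligned positions.

Second, the loops that are available for correcting counter values depend on $k$. In a word $(a^sb)^t$ with $s\geq 2^k$, every further $b$ comes with $2^k$ further letters $a$. The cones spanned by the available loops may therefore shrink forever. We compute in rounds a subspace of effects that can be corrected for all $k$, and we prove that everything outside this subspace is bounded.

Our second contribution concerns the size of separators. We bound their quantifier rank by an Ackermannian function, and we show that non-primitive recursive size is unavoidable. The lower bound also holds for the piecewise testable separators considered in [2].

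The following table places our results, marked by $*$, among the known ones.

| | Coverability languages | Reachability languages |
|---|---|---|
| Piecewise testable separability | Decidable [7] | Decidable [7] |
| First-order separability | In Ackermann$^*$ | Ackermann-complete$^*$ |
| Regular separability | EXPSPACE-complete [6] | Ackermann-complete [15] |
| Rank of first-order separators | Ackermannian$^*$ | Ackermannian$^*$ |

**Related Work.** For regular input languages, first-order separability is decidable by Henckell's theorem on aperiodic pointlike sets [13], as Almeida observed [1]. Place and Zeitoun [25] gave a direct proof with the bounds that we use. The problem is undecidable already for visibly pushdown languages [16]. The known positive results for Petri nets concern closures [12, 2], piecewise testable separators [7], and variants for other well-quasi orderings on words [29].

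Regular separability was shown decidable for one-counter nets [5], Parikh automata [4], coverability languages [6], and several mixed cases [9]. The closest result to ours is due to Keskin and Meyer [15], who settled it for reachability languages. Bidirected systems are studied in [24]. The proof in [15] first fixes one input to be a Dyck language by means of a rational transduction. This step is not available here, because rational transductions do not preserve star-freeness. Nor is it enough to compute one regular separator, as it may fail to be star-free although another one is.

Our algorithm follows the decomposition method of Mayr, Kosaraju, and Lambert [22, 17, 18], which [15] also adapts. The final pumping argument is modeled on Lambert's, and the termination measure on that of Leroux and Schmitz [20]. Section 5 adapts the acceleration of Karp and Miller [14]. The rounds in Section 6 resemble the iterated use of Farkas' lemma in the asymptotic analysis of vector addition systems [3, 30].

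## 2 Preliminaries

We write $[i..j]$ for an interval of integers and $\|\cdot\|$ for the maximum norm. Vector spaces and cones are taken over $\mathbb Q$.

**First-Order Logic and Separability.** First-order formulas speak about the positions of a word over $\Sigma$, using the order $<$ and one unary predicate for each letter. Two languages are *separable* if some sentence holds for all words of the first and for no word of the second. We write $u\equiv_k v$ if $u$ and $v$ satisfy the same sentences of quantifier rank at most $k$. Languages $L_1,L_2$ are separable with rank $k$ iff there are no $u\in L_1$ and $v\in L_2$ with $u\equiv_k v$.

We use the following standard consequences of Ehrenfeucht–Fraïssé games [28].

- **(E1)** The relation $\equiv_k$ is a congruence whose index is bounded by a tower of exponentials of height $O(k)$ in $|\Sigma|$. It is preserved by reversal and by morphisms. For $k\ge2$, the empty word and the single letters are alone in their classes.
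- **(E2)** If $s,t\ge 2^k$, then $u^s\equiv_k u^t$.
- **(E3)** If $uv\equiv_{k+1}w$, then $w=u'v'$ with $u\equiv_k u'$ and $v\equiv_k v'$.

**Theorem 1 ([25]).** *Let two regular languages be recognized by a morphism into a finite semigroup $S$. Their separability is decidable in time exponential in $|S|$. If they are separable, then they are separable with rank $|\Sigma|\,2^{|S|^2}$.*

A *query* asks whether the languages of two given finite automata are inseparable. By Theorem 1, queries can be answered in elementary time. Moreover, every finite set of queries has a *threshold* $\ell\ge2$, elementary in the size of the automata, such that a single pair of $\equiv_\ell$-equivalent words in the two languages implies a positive answer.

**Petri Nets.** It is convenient to present Petri nets as vector addition systems with states. A *graph* $G$ of dimension $d$ is a finite directed graph whose edges carry a label in $\Sigma\cup\{\varepsilon\}$ and an effect in $\mathbb Z^d$. A path $x$ has a label $\lambda(x)$ and an effect $\delta(x)$. A *loop* is a possibly empty path that ends where it starts. The *cycle space* $V(G)$ is the span of the effects of all loops.

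A *VASS* is a graph with an initial and a final node and with an initial and a final vector in $\mathbb N^d$. Its language consists of the labels of the paths from the initial to the final node that take the initial vector to the final one and keep all $d$ counters non-negative.

The reachability language of a labeled Petri net with $d$ places is the language of such a VASS: each transition becomes a consuming edge followed by a producing edge. For the coverability language, we also add a final node at which $\varepsilon$-edges discard tokens.

**Lemma 2.** *Given two VASS, one can construct two VASS of the same dimension and without $\varepsilon$-edges that are separable with exactly the same ranks.*

*Proof.* Replace $\varepsilon$ by a fresh letter $\#$, and add at every node a $\#$-labeled self-loop with effect zero. Erasing $\#$ maps an $\equiv_k$-equivalent pair of words of the new languages to such a pair of the old ones, by (E1). Conversely, let $u\equiv_k v$ be words of the old languages, and let $h(a)=a\#^s$ for $a\in\Sigma$. For large $s$, the words $\#^sh(u)$ and $\#^sh(v)$ belong to the new languages, and they are $\equiv_k$-equivalent by (E1). ∎

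From now on, graphs have no $\varepsilon$-edges.

**Fast-Growing Functions.** Let $F_0(x)=x+1$ and $F_{i+1}(x)=F_i^{x+1}(x)$, and put $F_\omega(x)=F_{x+1}(x)$. The class Ackermann consists of the problems decidable in time $F_\omega(p(n))$ for some primitive recursive $p$ [26]. We measure sizes with numbers in unary, which makes no difference for this class. Throughout, $O(1)$ denotes an absolute constant. We need the length function theorem for Dickson's lemma in the following form.

**Theorem 3 ([11, 27]).** *There is a constant $c$ such that for all $i\ge 1$ and $n\ge r\ge1$ the following holds. Every sequence $\nu_0,\nu_1,\dots$ in $\mathbb N^r$ with $\|\nu_t\|\le F_i^t(n)$ and more than $F_{i+r+c}(n)$ elements has indices $s<t$ with $\nu_s\le\nu_t$.*

## 3 Deciding Separability

We consider the following problem.

> **First-order separability**
> **Given:** Two VASS over the same alphabet.
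> **Decide:** Are their languages separable by a first-order sentence?

**Theorem 4.** *First-order separability is Ackermann-complete. For inputs of size $n$ and dimension $d$, it can be decided in time $F_{6d+O(1)}(n)$.*

### Upper Bound

The algorithm works on objects that describe a pair of runs, one on each of two *sides*.

**Definition 5.** A *component* consists of a graph, an entry and an exit node, entry and exit markings $\mu,\mu'\in(\mathbb N\cup\{\omega\})^d$, and a set of *tracked* counters. Every node stores a natural number for each tracked counter, and the edges change these numbers by their effects. The numbers stored at the entry and exit nodes are the ones given by $\mu$ and $\mu'$.

A *block* is a pair of components, one for each side. A *scheme* is a sequence of blocks $K_0,\dots,K_m$ with a *link* between consecutive blocks. On each side, the link from $K_{j-1}$ to $K_j$ has an effect $v_j\in\mathbb Z^d$ with $\mu_j=\mu'_{j-1}+v_j$, where $\omega$ absorbs integers. The markings $\mu_0$ and $\mu'_m$ contain no $\omega$.

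A *run* of one side is a tuple $(x_0,\dots,x_m)$ of entry-to-exit paths with the following property. If we start from $\mu_0$ and execute $x_0,v_1,x_1,\dots,v_m,x_m$, then the counters stay non-negative, and before and after $x_j$ they agree with the finite entries of $\mu_j$ and $\mu'_j$.

A *$k$-match* in a block is a pair of paths, one on each side, with $\equiv_k$-equivalent labels. We call $k$ its *level*. A *$k$-solution* of a scheme is a pair of runs that forms a $k$-match in every block. A scheme is *solvable* if it has a $k$-solution for all $k$. The two input VASS form a scheme with one block and no tracked counters. It is solvable iff their languages are inseparable.

A match leads from one *pair* of nodes to another, and $k$-matches can be concatenated. We write $\pi\leadsto\pi'$ if for every $k$ there is a $k$-match from $\pi$ to $\pi'$. This relation is a preorder, and each instance of it is a query. A block is *cyclic* if its exit pair and entry pair satisfy $\mathit{exit}\leadsto\mathit{entry}$. A scheme is cyclic if all its blocks are.

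A finite set of schemes *refines* a scheme $S$ *with loss $\Delta$* if, for all $k$,

- a $k$-solution of a member of the set yields a $k$-solution of $S$, and
- a $(k+\Delta)$-solution of $S$ yields a $k$-solution of some member.

In this case, $S$ is solvable iff some member is. Refinements compose, and their losses add up.

The *weight* of a block is the number of its untracked counters plus the dimensions of its two cycle spaces. It lies in $[0..4d]$. The *measure* of a scheme is the vector $(n_{4d},\dots,n_0,o)$, where $n_i$ is the number of blocks of weight $i$ and $o$ is the number of $\omega$-entries. Measures are compared lexicographically.

**Proposition 6.** *Given a cyclic scheme of size $n$, one can in time $F_{2d+O(1)}(n)$ either establish that it is solvable, or compute a refinement by cyclic schemes of smaller measure. The loss is at most $F_{2d+O(1)}(n)$.*

Sections 4 to 7 prove the proposition. We first derive the upper bound from it.

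*Proof of the upper bound in Theorem 4.* Refine the initial scheme into cyclic ones using Lemma 7 below, and then apply Proposition 6 repeatedly. This produces a finitely branching tree. The input languages are inseparable iff some leaf is found to be solvable.

Along a branch, each step increases the size by at most one application of $F_{2d+O(1)}$. The measures lie in $\mathbb N^{4d+2}$ and are bounded by the sizes. They decrease lexicographically, so none of them is componentwise below a later one. By Theorem 3, every branch has length at most $F_{6d+O(1)}(n)$. Hence all sizes, all losses, and the time for building the tree are bounded by $F_{6d+O(1)}(n)$. ∎

### Lower Bound

Petri net reachability is Ackermann-hard [8, 19]. Given an instance, we build a VASS that simulates it silently and, after reaching the target, reads a word of $(aa)^*$. Its language is $(aa)^*$ or empty. By (E2), it is separable from $a(aa)^*$ iff the target is unreachable. Hardness thus holds even for inputs that are known to have a regular separator.

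## 4 Making Blocks Cyclic

We begin with the way in which we compare the two paths of a match. A *position* of a path is one of its ends or a gap between two edges. A *point* consists of one position on each side, and it determines a pair of nodes. We maintain a chain of points such that the segments between consecutive points are matches. Initially, the chain consists of the start and the end.

By (E3), **any position on either side can be added as a point at the cost of one level.** We always keep the level at least $2$. Then the points are ordered in the same way on both sides. Moreover, if we add the position that follows a point on one side, we obtain the following position on the other side as well, and the two edges have the same label. We call this new point the *successor*.

Let $K$ be a block with $N$ pairs of nodes. A *chain for $K$* is a sequence of at most $N$ cyclic blocks that have the same graphs and tracked counters as $K$. It starts with the entry of $K$ and ends with its exit, including the markings. Each of its links stems from two equally labeled edges that lead from the exit pair of one block to the entry pair of the next. The new markings contain the stored values on tracked counters and $\omega$ elsewhere.

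**Lemma 7.** *Let $K$ be a block of a scheme of size $n$. The schemes obtained by replacing $K$ with a chain for $K$ form a refinement with loss $F_{O(1)}(n)$. They can be computed in elementary time.*

*Proof.* The chains can be enumerated using queries. A solution for a chain gives one for $K$ by concatenation.

For the converse, let $\ell$ be a threshold for the queries $\pi\leadsto\pi'$. Consider the match in $K$ of a solution of high level. We will add boundedly many points and keep the level at least $\ell$. For points $z\le z'$, the segments between them then have the same $\equiv_\ell$-class on both sides, which we denote by $[z,z']$. We use the same notation for segments on one side.

Call a point *good* if its pair $\pi$ satisfies $\pi\leadsto\mathit{entry}$. The start is good. If the end is good, then $K$ is cyclic. Otherwise, we claim that we can find a good point whose successor is not good.

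We construct good points $z_0<z_1<\cdots$, where $z_0$ is the start. Let $z_t$ have the pair $(p,q)$. For every class $e$ that contains the label of a loop at $p$ on side 1, we do the following.

1. Let $r_e$ be the last position on side 2, from $z_t$ onwards, that has node $q$ and satisfies $[z_t,r_e]=e$. If there is none, skip $e$. Otherwise add $r_e$ as a point.
2. Let $s_e$ be the last position on side 1 between $z_t$ and $r_e$ that has node $p$ and satisfies $[s_e,r_e]=e$. It exists since $z_t$ qualifies. Add $s_e$ as a point.

The point $s_e$ has a pair $(p,q')$. Side 2 has a path of class $e$ from $q'$ to $q$, and side 1 has a loop of class $e$ at $p$. Hence $(p,q')\leadsto(p,q)$, and $s_e$ is good. Let $z_{t+1}$ be the successor of the last point among $z_t$ and all $s_e$. If it is not good, the claim holds and we stop.

Let $E$ be the index of $\equiv_\ell$. Suppose the number of good points $z_t$ reaches the Ramsey number for triangles with $N^2E$ colors. Then there are $t<t'<t''$ such that the three points have the same pair $(p,q)$ and
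$$[z_t,z_{t'}]=[z_{t'},z_{t''}]=[z_t,z_{t''}]=e$$
for some class $e$. This class was considered at $z_t$, and $r_e\ge z_{t''}$. Moreover,
$$[z_{t'},r_e]=e\cdot[z_{t''},r_e]=[z_t,r_e]=e .$$
So $s_e\ge z_{t'}\ge z_{t+1}>s_e$, a contradiction. This proves the claim.

The segment up to the good point is the first block of the chain, and the edges to its successor form a link. We repeat the argument from the successor. No entry pair is related by $\leadsto$ to the preceding one, while each is related to all later ones. The entry pairs are therefore distinct, and we obtain at most $N$ blocks. The loss is $\ell$ plus the number of added points, which is $F_{O(1)}(n)$ by (E1). ∎

## 5 Pumping Counters

Fix a cyclic block $K$. Let $I$ be the set of counters, on both sides together, that are untracked and have a finite entry value. A *forward pump* of level $k$ is a $k$-match from the entry pair to itself along which every counter of $I$, started at its entry value, stays non-negative and ends strictly higher.

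A *backward pump* is a forward pump of the reversed block, read in the original direction. Here, reversal turns the edges around, negates the effects, and swaps entry and exit. The reversed block is again cyclic, so the next lemma applies in both directions.

**Lemma 8.** *Let $K$ belong to a scheme of size $n$. In time $F_{2d+O(1)}(n)$, one can compute numbers $B,\Delta\le F_{2d+O(1)}(n)$ and establish one of the following.*

1. *The block $K$ has forward pumps of all levels.*
2. *In every $\Delta$-solution, some counter of $I$ is at most $B$ throughout $K$.*

*Proof.* Let $\theta\ge1$ bound the norms of the edge effects, and let $B_0$ bound the entry values of $I$. Given $B_i$, choose $L_i$ with the following property. Every sequence of $L_i+1$ elements $(\pi_t,\nu_t)$, where $\pi_t$ is a pair and $\nu_t\in\mathbb N^{2d}$ has norm at most $B_i+(t+1)\theta$, has indices $t<t'$ with $\pi_t=\pi_{t'}$ and $\nu_t\le\nu_{t'}$. Pairs can be encoded as an antichain in $\mathbb N^2$, so Theorem 3 gives $L_i\le F_{2d+O(1)}(B_i+n)$. Put $B_{i+1}=B_i+(L_i+1)\theta$ and $B=B_{2d}$.

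For $J\subseteq I$ and $\nu,\nu'\in[0..B]^J$, write $(\pi,\nu)\leadsto_J(\pi',\nu')$ if there are matches of all levels from $\pi$ to $\pi'$ that take the counters of $J$ from $\nu$ to $\nu'$ and keep them in $[0..B]$. This is a query. A *certificate* consists of sets $I=J_0\supsetneq\dots\supsetneq J_r=\emptyset$ and relations
$$(\pi_i,\nu_i)\leadsto_{J_i}(\pi_{i+1},\nu_i')\leadsto_{J_i}(\pi_{i+1},\nu_i'')\qquad(i<r)$$
subject to the following conditions:

- $(\pi_0,\nu_0)$ is given by the entry of $K$, and $\pi_r\leadsto\pi_0$;
- $\nu_i'\le\nu_i''$, and $J_{i+1}$ is the set of counters on which these two vectors agree;
- $\nu_{i+1}$ is the restriction of $\nu''_i$ to $J_{i+1}$.

We search exhaustively for a certificate.

Suppose there is one. For a given $k$, let $\alpha_i,\gamma_i$ be $k$-matches for the two displayed relations, and let $\beta$ be one for $\pi_r\leadsto\pi_0$. Consider
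$$\alpha_0\gamma_0^{t_0}\cdots\alpha_{r-1}\gamma_{r-1}^{t_{r-1}}\beta .$$
A counter in $J_i\setminus J_{i+1}$ follows the values of the certificate until $\gamma_i$ is reached, since the earlier loops have no effect on it. Each iteration of $\gamma_i$ increases it. We choose $t_{r-1},\dots,t_0$ in this order, each so large that the remaining path cannot bring these counters down to their entry values. The result is a forward pump, and (1) holds.

Now suppose that a solution of high level takes every counter of $I$ above $B$ within $K$. We construct a certificate. In stage $i$, we have a current point up to which all counters of $J_i$ have been at most $B_i$. In stage $0$, this is the start.

For $t\in[0..L_i]$, take on each side the first position, if any, at which a counter of $J_i$ exceeds $B_i+t\theta$. At least one side has such a position. Add these positions as points, and call the earlier one the $t$-th *record*. Up to this record, all counters of $J_i$ are at most $B_i+(t+1)\theta$. So the records come in order after the current point, and the norms of their valuations increase strictly.

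By the choice of $L_i$, two records have the same pair and valuations $\nu'_i\le\nu''_i$ with $\nu'_i\neq\nu''_i$. They determine $J_{i+1}$, and the later one becomes the current point. After at most $2d$ stages, $J_r$ is empty. We have $\pi_r\leadsto\mathit{exit}\leadsto\mathit{entry}$ since $K$ is cyclic.

Let $\Delta$ be a threshold for all queries above plus $2\sum_{i<2d}(L_i+1)$, which bounds the number of added points. For a $\Delta$-solution, the segments between our points witness all required relations. Hence (2) holds if there is no certificate. ∎

## 6 Correcting Effects

Fix a cyclic scheme with blocks $K_0,\dots,K_m$, and fix one side, with graphs $G_0,\dots,G_m$. We determine which effects on this side can be produced without changing the $\equiv_k$-classes of the labels.

**The Linear System.** Let $D=(m+1)d$, and view $\mathbb Z^D$ as one copy of $\mathbb Z^d$ per block. For a path $x$ in $G_j$, let $\delta_j(x)$ be its effect placed in copy $j$. For each counter $c$ with $\mu_j(c)=\omega$, define a vector $\iota\in\mathbb Z^D$ that is $1$ at $(j,c)$, is $-1$ at $(j-1,c)$, and is zero elsewhere. Let $\Omega$ be the set of these vectors.

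At each link, replace the $\omega$-entries by the least natural numbers that satisfy the equation of the link. Let $\kappa\in\mathbb Z^D$ have the resulting vector $\mu_j-\mu_j'$ in copy $j$. The *defect* of a tuple $\mathbf x=(x_0,\dots,x_m)$ of entry-to-exit paths is $\operatorname{def}(\mathbf x)=\kappa+\sum_j\delta_j(x_j)$. Every run satisfies
$$\operatorname{def}(\mathbf x)+\sum_{\iota\in\Omega}y_\iota\,\iota=0,\tag{1}$$
where $y_\iota\in\mathbb N$ is the amount by which the counter exceeds its least value at the link. Conversely, if (1) holds for some $y\in\mathbb N^\Omega$, then $\mathbf x$ agrees with all markings. It is then a run provided that the counters stay non-negative inside the blocks.

Let $U$ be the span of $\Omega$ and of all cycle spaces $V(G_j)$, each placed in its copy.

**A Uniform Constant.** Let $N$ bound the number of pairs in a block, and let $\theta\ge1$ bound the norms of the edge effects. Define
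$$\Gamma=\{g\in\mathbb Z^D\mid\|g\|\le N\theta\}.$$
For every subspace $W$ spanned by a subset of $\Gamma$, fix an integer $D\times D$ matrix $\varphi_W$ with kernel $W$.

Consider any $\Gamma'\subseteq\Gamma$ such that the cone generated by $\varphi_W(\Gamma')$ contains no line. By Farkas' lemma, some linear form is positive on all non-zero generators of this cone. After scaling it and composing with $\varphi_W$, we obtain an integer linear form $f$ with
$$f(W)=0\qquad\text{and}\qquad f(g)\ge\|\varphi_W(g)\|\ \text{ for all }g\in\Gamma'.\tag{2}$$
Fix one such $f$ for every choice of $W$ and $\Gamma'$. Let $C\ge1$ bound $|f(g)|$ and $\|\varphi_W(g)\|$ for all these choices and all $g\in\Gamma$. Linear programming computes these objects in elementary time. Note that $C$ is fixed before we ask any query.

**The Rounds.** We call $g\in\Gamma$ *$W$-certified* if some block $K_j$ has a pair $\pi$ with $\mathit{entry}\leadsto\pi\leadsto\mathit{entry}$ such that the following holds. For every $k$, there is a $k$-match from $\pi$ to $\pi$ whose loop $x$ on our side satisfies
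$$\delta_j(x)\in g+W\qquad\text{and}\qquad\|\varphi_W(\delta_j(x'))\|\le7C\ \text{ for all prefixes }x'\text{ of }x .$$
A finite automaton can check these conditions, so they amount to queries. The loop on the other side is not constrained. Let $\Gamma_W$ consist of $\Omega$ and all $W$-certified vectors.

Starting from $W_0=\{0\}$, we compute
$$H_r=\{g\in\Gamma_{W_r}\mid -g\in\operatorname{cone}(\Gamma_{W_r})+W_r\},\qquad W_{r+1}=W_r+\operatorname{span}(H_r).$$
Every generator that occurs with a positive coefficient in such a representation of $-g$ belongs to $H_r$ itself. Hence
$$W_{r+1}=W_r+\operatorname{cone}(H_r).\tag{3}$$
By induction, $W_r\subseteq U$. After at most $D$ rounds, the sequence stabilizes at a space $W$. Then the cone generated by $\varphi_W(\Gamma_W)$ contains no line, since otherwise a further round would enlarge $W$. We call the side *balanced* if $W=U$.

The next lemma shows that everything outside $W$ is bounded.

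**Lemma 9.** *One can compute numbers $B,\Delta$ in elementary time such that every $\Delta$-solution satisfies the following on our side.*

1. *We have $y_\iota\le B$ for all $\iota\in\Omega\setminus W$.*
2. *We have $\|\varphi_W(\delta_j(x'))\|\le B$ for all $j$ and all prefixes $x'$ of $x_j$.*

*Proof.* Let $f$ be the form (2) for $W$ and $\Gamma_W$. Let $\Delta=\ell+(6C+1)^D+1$, where $\ell$ is a threshold for the queries that define $\leadsto$ and $\Gamma_W$. The *height* of a position of $x_j$ is $\varphi_W(\delta_j(x'))$, where $x'$ is the prefix up to that position. One edge changes the height by at most $C$ in norm.

We cut $x_j$ greedily into *pieces*. A piece ends as soon as its height differs from its initial height by more than $2C$. Such a piece is *complete*, and only the last piece of a block may be incomplete. Within a piece, all heights are within $3C$ of the initial one. We claim that every piece $x$ satisfies
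$$f(\delta_j(x))\ge\|\varphi_W(\delta_j(x))\|-2C.\tag{4}$$

To see this, divide $x$ into *steps*. A step goes from the current position to the last position of the piece with the same height, and then takes one more edge unless the piece has ended. Different steps start at different heights, so there are at most $(6C+1)^D$ steps. Modulo $W$, the effect of a step is zero or the effect of one edge.

Add the boundaries of the steps as points. We do this for each piece separately, starting each time from the original match in $K_j$. The steps become $\ell$-matches. Every pair $\pi$ at one of the points satisfies $\mathit{entry}\leadsto\pi\leadsto\mathit{exit}\leadsto\mathit{entry}$.

The steps form a walk through pairs. Decompose this walk into simple cycles and a simple path, each with at most $N$ steps. Concatenating the steps of a cycle gives an $\ell$-match from some pair to itself. Modulo $W$, its effect on our side is a sum $g$ of at most $N$ edge effects, so $g\in\Gamma$. Every prefix has height of norm at most $7C$: the finished steps contribute at most $C$, and the current step at most $6C$. By the choice of $\ell$, the vector $g$ is $W$-certified.

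Consequently, $\delta_j(x)\in g_1+\dots+g_t+g_0+W$ with $g_1,\dots,g_t\in\Gamma_W$ and $g_0\in\Gamma$. Using (2), we get
$$f(\delta_j(x))\ \ge\ \sum_{i=1}^t\|\varphi_W(g_i)\|-C\ \ge\ \|\varphi_W(\delta_j(x))\|-2C,$$
which is (4).

Now apply $f$ to equation (1). A complete piece contributes at least $1$, and an incomplete piece at least $-2C$. We have $f(\iota)\ge1$ for $\iota\in\Omega\setminus W$, and $f(\iota)=0$ for the other $\iota$. So the number of complete pieces plus $\sum_{\iota\notin W}y_\iota$ is at most $B'=|f(\kappa)|+2C(m+1)$. The lemma follows with $B=3C(B'+1)$. ∎

We turn to balanced sides. A *corrector* is a vector $g\in H_r\setminus\Omega$, taken together with its round $r$ and with a block and a pair that certify it. For every $k$, a corrector provides a $k$-match whose effect on our side is an integer vector $\tilde g\in g+W_r$. The vector $\tilde g$ depends on $k$. The point of the next lemma is that the modulus $M$ does not.

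**Lemma 10.** *For a balanced side, one can compute $M\ge1$ in elementary time such that the following holds. For every choice of integer vectors $\tilde g\in g+W_r$ for the correctors, the monoid generated by these vectors and $\Omega$ contains the lattice*
$$\Lambda=\mathbb Z\Omega+M\,(U\cap\mathbb Z^D).$$

*Proof.* Put $\tilde g=g$ for $g\in H_r\cap\Omega$. Since $H_r$ spans $W_{r+1}$ modulo $W_r$, we can compute $M_r\ge 1$ with
$$M_r\,(W_{r+1}\cap\mathbb Z^D)\subseteq\mathbb ZH_r+(W_r\cap\mathbb Z^D).$$
Let $M$ be the product of the $M_r$. This inclusion and identity (3) remain true when each $g\in H_r$ is replaced by $\tilde g$. By induction on $r$, the vectors $\tilde g$ generate $U$ as a cone, and the group they generate contains $M(U\cap\mathbb Z^D)$.

All generators of the monoid lie in $U$. So the negative of each generator is a non-negative rational combination of generators. Clearing denominators shows that the monoid is a group. It therefore contains $\Lambda$. ∎

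## 7 Perfect Schemes

Consider a cyclic scheme in which both sides are balanced. Lemma 10 remains true for multiples of $M$, so we use the same $M$ on both sides. The scheme is *consistent* if, for every $k$, there are entry-to-exit $k$-matches in all blocks such that on each side the defect lies in the lattice $\Lambda$ of that side.

**Lemma 11.** *Consistency is decidable in elementary time. An inconsistent scheme has no $\Delta$-solution for some elementary $\Delta$.*

*Proof.* Two entry-to-exit paths of $G_j$ become loops when we append the same return path, which exists since the block is cyclic. Their effects thus differ by an element of $V(G_j)$. Hence any two defects differ by an element of $U\cap\mathbb Z^D$. If the effects of two tuples also agree modulo $M$, then their defects differ by an element of $U\cap M\mathbb Z^D\subseteq\Lambda$. So membership of a defect in $\Lambda$ depends only on the residues of the effects modulo $M$.

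We enumerate the choices of residues for all blocks and both sides, and we test membership on sample paths. For each choice that passes, we ask one query per block, namely whether there are matches of all levels with these residues. The scheme is consistent iff, for some choice, all answers are positive.

Let $\Delta$ be a threshold for these queries. By (1), the defects of a $\Delta$-solution lie in $\mathbb Z\Omega\subseteq\Lambda$, so its residues form such a choice. ∎

A cyclic scheme is *perfect* if all its blocks have forward and backward pumps of all levels, both sides are balanced, and it is consistent.

**Proposition 12.** *Every perfect scheme is solvable.*

*Proof.* Fix $k$. In each block $K_j$, choose the following $k$-matches:

- a forward pump $u_j$ and a backward pump $w_j$;
- an entry-to-exit match $x_j$, as provided by consistency;
- for each corrector $g$ of *either* side that belongs to $K_j$, a certifying loop $\gamma_g$, a match $\alpha_g$ from the entry pair to the pair of $g$, and a match $\beta_g$ back to the entry pair.

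We now work on one side, and the same symbols denote the paths on that side. For a vector $e$ of natural numbers indexed by all correctors, define the following loops at the entry node of $G_j$:
$$Z_j(e)=\prod_{g\text{ in }K_j}\alpha_g\,\gamma_g^{\,2^k+e_g}\,\beta_g,\qquad Y_j(e)=Z_j(e)\,Z_j(0)^{M-1}.$$
The product is taken in a fixed order. By (E1) and (E2), the $\equiv_k$-class of the label of $Y_j(e)$ depends neither on $e$ nor on the side. **The two sides may therefore choose their exponents independently.**

The total effect of these loops is
$$\sum_j\delta_j(Y_j(e))=M\sum_j\delta_j(Z_j(0))+\sum_j\sum_{g\text{ in }K_j}e_g\,\delta_j(\gamma_g).$$
The first term on the right lies in $\Lambda$. Apply Lemma 10 to the correctors of our side, leaving $e_g=0$ for those of the other side. It shows that for all $\xi\in\Lambda$ and $b\in\mathbb N$, there are $e$ and $y\in\mathbb N^\Omega$, with all $y_\iota\ge b$, such that
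$$\xi+\sum_j\delta_j(Y_j(e))+\sum_\iota y_\iota\,\iota=0.\tag{5}$$

We use (5) twice. For $\xi=\operatorname{def}(x_0,\dots,x_m)$ and $b=0$, we obtain $e'$ and $y'$. For
$$\xi=M\sum_j\big(\delta_j(u_j)+\delta_j(w_j)\big),\qquad b=1+M\max_j\max\big(\|\delta(u_j)\|,\|\delta(w_j)\|\big),$$
we obtain $e''$ and $y''$. For $t\in\mathbb N$, consider the entry-to-exit paths
$$X_j(t)=u_j^{Mt}\ \,Y_j(e'')^t\ \,Y_j(e')\ \,x_j\ \,w_j^{Mt}.$$
Adding the first instance of (5) to $t$ times the second shows that these paths satisfy (1) with $y=y'+t\,y''$. So they agree with all markings.

It remains to check that the counters stay non-negative for large $t$. This is automatic for tracked counters. Consider an untracked counter in block $K_j$. In this paragraph, $O(1)$ is a bound independent of $t$. If the entry value is finite, then $u_j^{Mt}$ keeps the counter non-negative and raises it to at least $t$. If the entry value is $\omega$, then the counter starts at $tb$ or more, and it stays at least $t-O(1)$ throughout $u_j^{Mt}$ by the choice of $b$. Symmetrically, for large $t$ the counter is non-negative throughout $w_j^{Mt}$ and at least $t-O(1)$ just before it. The fixed part $Y_j(e')\,x_j$ moves the counter by $O(1)$. So the counter is at least $t-O(1)$ at both ends of $Y_j(e'')^t$. Its values between the iterations form an arithmetic progression, and within an iteration it moves by $O(1)$. It is thus at least $t-O(1)$ everywhere between $u_j^{Mt}$ and $w_j^{Mt}$.

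Hence $(X_0(t),\dots,X_m(t))$ is a run for all large $t$. We carry out the construction on both sides with a common large $t$. In every block, the two paths are products of $\equiv_k$-equivalent factors, so they form a $k$-solution. ∎

We can now complete the algorithm.

*Proof of Proposition 6.* We apply Lemma 8 to all blocks in both directions, and we compute $W$ on both sides. The first applicable case below determines the result. Whenever we replace an $\omega$-entry by a number, we also make the corresponding replacement across the link, and we discard the scheme if a negative entry arises.

*Case 1: Lemma 8 gives outcome (2) for some block and direction.* For each counter $c$ in the corresponding set $I$, take the product of its graph with $[0..B]$, storing the value of $c$, and declare $c$ tracked. We create one scheme for every choice of $c$ and of entry and exit values in $[0..B]$ that are compatible with the markings. The number of untracked counters drops, and the cycle space does not grow. So the weight of the block decreases.

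*Case 2: On some side, there is $\iota\in\Omega\setminus W$.* We create one scheme for each of the finitely many values that Lemma 9(1) allows for the corresponding $\omega$-entry. The blocks stay cyclic and keep their weights, and the number of $\omega$-entries decreases.

*Case 3: Some side is not balanced.* As Case 2 does not apply, some $V(G_j)$, placed in copy $j$, is not contained in $W$. Take the product of $G_j$ with $[-B..B]^D$, storing the height, where $B$ is given by Lemma 9. The entry node has height $0$, and we create one scheme for each height of the exit node. Every loop of the product has its effect in $W$. So the new cycle space is a proper subspace of $V(G_j)$, and the weight of the block decreases.

*Case 4: The scheme is inconsistent.* By Lemma 11, the empty set is a refinement.

*Case 5: None of the above.* The scheme is perfect, and so it is solvable by Proposition 12.

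In Cases 1 to 3, solutions of the new schemes project to solutions of the old one. Conversely, by Lemmas 8 and 9, every solution of level at least $\Delta$ lifts to one of the new schemes. So we have a refinement.

In Cases 1 and 3, we then apply Lemma 7 to the modified block. Altogether, this replaces one block by cyclic blocks of strictly smaller weight, so the measure decreases. The bounds on time and loss follow from Lemmas 7 to 11. ∎

## 8 Size of Separators

If a separator exists, the algorithm also bounds its quantifier rank. Let $A(n)$ denote the Ackermann function.

**Theorem 13.**

1. *If the languages of two VASS of size $n$ and dimension $d$ are separable, then they are separable with rank $F_{6d+O(1)}(n)$, and a separator can be computed.*
2. *There are Petri nets of size polynomial in $n$ whose coverability languages have a piecewise testable separator, but for which every first-order separator has rank greater than $\log_2A(n)$. Every finite automaton for such a separator has more than $A(n)$ states.*

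### Upper Bound

Suppose the languages are separable. Then every leaf of the tree built in Section 3 is refined by the empty set. Let $k$ be the largest sum of losses along a branch, including the loss at the leaf. We have $k\le F_{6d+O(1)}(n)$. A $k$-solution of the root would propagate down some branch and yield a solution of a member of the empty set. So there is none.

Hence the union of the $\equiv_k$-classes that meet the first language is a separator of rank $k$. Each class is regular, so these classes can be identified by reachability tests [22]. This proves (1).

### Lower Bound

Using the nets of Mayr and Meyer [23], Atig et al. [2] construct Petri nets of size polynomial in $n$ with coverability language $\{a^i\mid i\le A(n)\}$. We split every $a$-labeled transition into two consecutive $a$-labeled transitions, guarded by a lock that the final marking requires to be free. This gives $L_1=\{a^{2i}\mid i\le A(n)\}$. Let $L_2=a(aa)^*$. The language $L_1$ is finite, so it is itself a piecewise testable separator.

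Let $R$ be a separator of rank $k$. By (E2), a word of length at least $2^k$ in $R$ would put a word of odd length into $R$. So all words in $R$ are shorter than $2^k$. Since $a^{2A(n)}\in R$, we get $2^k>2A(n)$. Moreover, an automaton for a finite language that contains this word has more than $2A(n)$ states. This proves (2). ∎

## 9 Conclusion

We showed that first-order separability of Petri net reachability languages is Ackermann-complete. The algorithm reduces the problem to finitely many separability questions about regular languages. We also showed that separators of Ackermannian quantifier rank always suffice, and that no primitive recursive bound does, even for coverability languages.

For coverability languages, the exact complexity remains open. The reduction in Section 3 gives EXPSPACE-hardness by Lipton's theorem [21], while our upper bound is Ackermannian. The question from [2] on the complexity of piecewise testable separability is not settled here either, although Theorem 13 shows that such separators can have non-primitive recursive size.

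Two other logics are natural next targets. For fixed levels of the quantifier alternation hierarchy, property (E3) fails, and a different way of aligning the runs is needed. For first-order logic with modular predicates, property (E2) fails, and one would have to handle moduli that depend on $k$.
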